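\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notn}[subsection]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\begin{document}
\title[An elementary proof of strong Massey vanishing]{An elementary proof of strong Massey vanishing for fields with virtual cohomological dimension at most $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} P\'al and Szab\'o deduced strong Massey vanishing for fields of virtual cohomological dimension at most $1$ from Haran's characterisation of real projective groups. We give a direct proof which needs only Shapiro's lemma and the identity $(x)\cup(x)=(x)\cup(-1)$. We also give short proofs of their two other main results. For PpC fields we avoid the projectivity theorem of Haran--Jarden, and we separate weak from strong Massey vanishing by an explicit pro-$2$ group with five generators.
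\end{abstract}
\maketitle

\section{Introduction}

\begin{defn}\label{massey} Fix a prime number $p$ and a profinite group $G$, and let $a_1,\ldots,a_n$ be elements of $H^1(G,\mathbb Z/p)=\mathrm{Hom}(G,\mathbb Z/p)$, where $n\geq2$. (All cochains and homomorphisms in this paper are continuous.) Consider the equations
\begin{equation}\label{system}
a_{i,i+1}=a_i,\qquad\delta(a_{ij})=\sum_{i<k<j}a_{ik}\cup a_{kj}
\end{equation}
for $1$-cochains $a_{ij}:G\to\mathbb Z/p$, where $1\leq i<j\leq n+1$. The Massey product $\langle a_1,\ldots,a_n\rangle$ {\it vanishes} if these equations have a solution. It {\it is defined} if they have a solution once $a_{1,n+1}$ and its equation are omitted.
\end{defn}
\begin{defn} Let $n\geq3$. The group $G$ satisfies {\it strong Massey vanishing for $n$} with respect to $p$ if $\langle a_1,\ldots,a_n\rangle$ vanishes whenever $a_i\cup a_{i+1}=0$ for all $i<n$. It satisfies {\it weak Massey vanishing for $n$} if $\langle a_1,\ldots,a_n\rangle$ vanishes whenever it is defined. If $n$ is not mentioned, we mean every $n\geq3$. We apply the same terms to a field $K$ when they apply to its absolute Galois group $G(K)$.
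\end{defn}
Weak Massey vanishing for fields was conjectured by Min\'a\v c and T\^an (Conjecture 1.6 of \cite{MT1}). It holds for number fields by \cite{HaW}, while counterexamples for odd $p$ are given in the recent preprint \cite{MTT}. The strong form fails already for $\mathbb Q$ (Example A.15 of \cite{GMT}). P\'al and Szab\'o established it in \cite{PS} for two classes of fields, and they also constructed a pro-$2$ group which separates the two forms. The purpose of this paper is to simplify the proofs. The principal result, which is Theorem 1.7 of \cite{PS}, is the following
\begin{thm}[P\'al--Szab\'o]\label{main} Let $K$ be a field such that $\mathrm{cd}(K(\mathbf i))\leq1$, where $\mathbf i=\sqrt{-1}$. Then $K$ satisfies strong Massey vanishing with respect to every prime number.
\end{thm}
By Serre's theorem in \cite{Se2} the hypothesis is the same as having virtual cohomological dimension at most $1$. The proof in \cite{PS} checks the claim on subgroups of order two. It then passes to $G(K)$ by Artin--Schreier theory and the main theorem of \cite{Ha} (Theorem A on page 219), which show that $G(K)$ is real projective, and this is where the difficulty lies. A second proof is due to P\'al and Quick \cite{PQ}, who obtain the stronger property of formality from Scheiderer's local-global principle and a computation of Hochschild cohomology.

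Our proof, in Section 2, uses no local-global principle or structure theorem, and it never mentions involutions or orderings. We build a unipotent representation one column at a time. The new point is Proposition \ref{key}: since in degree two we can divide by the class $(-1)$, each column can be corrected so that the next one exists.
\begin{defn} A field $K$ is {\it pseudo $p$-adically closed}, or PpC, if an absolutely irreducible $K$-variety has a $K$-point as soon as it has a smooth point over every $p$-adic closure of $K$.
\end{defn}
\begin{thm}[P\'al--Szab\'o]\label{ppc} Every $\mathrm{PpC}$ field satisfies strong Massey vanishing with respect to every prime number.
\end{thm}
This is Theorem 1.9 of \cite{PS}. In Section 3 we settle the local case by the same induction on columns, and we use a standard splitting variety in place of the main theorem of \cite{HJ}. Our last result is an explicit form of Theorem 1.10 of \cite{PS}.
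\begin{thm}\label{counter} There is a pro-$2$ group, given by five generators and eleven relations, which satisfies weak Massey vanishing with respect to every prime number, and for which strong Massey vanishing for $n=4$ fails with respect to $2$.
\end{thm}
The group in \cite{PS} is the limit of an infinite tower of fibre products. By \cite{HaW} and \cite{GMT} the maximal pro-$2$ quotient of $G(\mathbb Q)$ also separates the two properties. In our group so few cup products vanish that all Massey products can be inspected directly, which we do in Section 4.

\section{Quadratic extensions and Massey products}

\begin{defn} Write $\mathbb F=\mathbb Z/p$. By a {\it module} we mean a finite discrete $\mathbb F[G]$-module $M$, and we abbreviate $H^*(G,M)$ to $H^*(M)$. Let $U_m(p)$ be the group of upper unitriangular $m\times m$ matrices over $\mathbb F$. A {\it realisation} of a sequence $(a_1,\ldots,a_k)$ in $H^1(\mathbb F)$, where $k\geq0$, is a homomorphism $\rho:G\to U_{k+1}(p)$ whose entries satisfy $\rho_{i,i+1}=a_i$. Its module $M(\rho)$ is the space of column vectors $\mathbb F^{k+1}$. The last coordinate is a surjective map of modules $\pi:M(\rho)\to\mathbb F$. A {\it lift} of $a\in H^1(\mathbb F)$ to $M(\rho)$ is a class $c\in H^1(M(\rho))$ such that $\pi_*(c)=a$.
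\end{defn}
The next lemma is Theorem 2.4 of \cite{Dw} on page 182.
\begin{lemma}[Dwyer]\label{dwyer} The product $\langle a_1,\ldots,a_n\rangle$ vanishes if and only if $(a_1,\ldots,a_n)$ has a realisation. It is defined if and only if there is a homomorphism with the same superdiagonal into the quotient $\overline U_{n+1}(p)$ of $U_{n+1}(p)$ which forgets the entry $(1,n+1)$.
\end{lemma}
\begin{proof} The substitution $a_{ij}=(-1)^{j-i-1}\rho_{ij}$ turns the equation for $\delta(a_{ij})$ in (\ref{system}) into the $(i,j)$-th entry of the equation $\rho(gh)=\rho(g)\rho(h)$.
\end{proof}
We need three more standard facts, whose proofs we include.
\begin{lemma}\label{column} Let $\rho$ be a realisation of $(a_1,\ldots,a_{k-1})$ and let $c$ be a lift of $a_k$ to $M=M(\rho)$. Then $(a_1,\ldots,a_k)$ has a realisation whose module $M'$ fits into an exact sequence
$$H^1(M')\xrightarrow{\ \pi_*\ }H^1(\mathbb F)\xrightarrow{\ c\,\cup\ }H^2(M)\longrightarrow H^2(M')\xrightarrow{\ \pi_*\ }H^2(\mathbb F).$$
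\end{lemma}
\begin{proof} Represent $c$ by a cocycle and take $g\mapsto\left(\begin{smallmatrix}\rho(g)&c(g)\\0&1\end{smallmatrix}\right)$. We get an extension $0\to M\to M'\to\mathbb F\to0$. For $b\in H^1(\mathbb F)$ the coboundary of the cochain $g\mapsto(0,b(g))\in M'$ is $(g,h)\mapsto(c(g)b(h),0)$, so the connecting map is $b\mapsto c\cup b$.
\end{proof}
\begin{lemma}\label{divide} Let $p=2$, let $\epsilon\in H^1(\mathbb F)$ be non-zero, with kernel $H$, and let $M$ be a module such that $H^2(H,M)=0$. Then the cup product with $\epsilon$ maps $H^1(M)$ onto $H^2(M)$, and it is injective on $H^2(M)$.
\end{lemma}
\begin{proof} Tensor $M$ with the extension $0\to\mathbb F\to\mathbb F[G/H]\to\mathbb F\to0$, whose class is $\epsilon$. The middle term becomes the module induced from $H$, so Shapiro's lemma gives the exact sequence
\[H^1(M)\xrightarrow{\ \cup\,\epsilon\ }H^2(M)\longrightarrow H^2(H,M)\longrightarrow H^2(M)\xrightarrow{\ \cup\,\epsilon\ }H^3(M).\qedhere\]
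\end{proof}
For trivial coefficients this is the exact sequence of a quadratic extension, familiar from \cite{Ar}.
\begin{lemma}\label{square} Let $p=2$ and $G=G(K)$, where $\mathbf i\notin K$, and let $\epsilon$ be the character of $K(\mathbf i)/K$. Then $a\cup(a+\epsilon)=0$ for every $a\in H^1(\mathbb F)$.
\end{lemma}
\begin{proof} The characteristic is not two, so $a$ is the Kummer character of some $x\in K^*$. Choose $y$ with $y^4=x$ and write $g(y)/y=\mathbf i^{a(g)}(-1)^{f(g)}$, with exponents in $\{0,1\}$. Computing $g(h(y))$ we find $f(gh)=f(g)+f(h)+(a(g)+\epsilon(g))a(h)$ in $\mathbb F$. So $(a+\epsilon)\cup a$ is a coboundary, and the cup product is commutative modulo $2$.
\end{proof}
\begin{prop}\label{key} Let $G=G(K)$, where $\mathrm{cd}(K(\mathbf i))\leq1$, and let $M$ be the module of a realisation. If $a,b\in H^1(\mathbb F)$ satisfy $a\cup b=0$ and $a$ has a lift to $M$, then $a$ has a lift $c$ such that $c\cup b=0$.
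\end{prop}
\begin{proof} If $p$ is odd or $\mathbf i\in K$, then $H^2(M)$ injects into $H^2(G(K(\mathbf i)),M)=0$, and any lift will do. Otherwise let $\epsilon$ be as in Lemma \ref{square}. By our hypothesis Lemma \ref{divide} applies to every module.

Let $c_0$ be a lift of $a$ and put $N=\mathrm{Ker}(\pi)$. By Lemma \ref{square} the class $c_0\cup(a+\epsilon)$ is killed by $\pi_*$, so it comes from $H^2(N)=H^1(N)\cup\epsilon$. Hence it equals $d\cup\epsilon$ for some $d\in H^1(M)$ with $\pi_*(d)=0$. Now $c=c_0+d$ is a lift of $a$ such that $c\cup\epsilon=c_0\cup a$. Therefore
$$c\cup b\cup\epsilon=c\cup\epsilon\cup b=c_0\cup a\cup b=0.$$
The cup product with $\epsilon$ is injective on $H^2(M)$, so $c\cup b=0$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{main}] Suppose that $a_i\cup a_{i+1}=0$ for all $i<n$. We claim that for $k=1,\ldots,n$ there is a realisation of $(a_1,\ldots,a_{k-1})$ to whose module $a_k$ lifts. For $k=1$ the module is $\mathbb F$ and the claim is trivial. If it holds for some $k<n$, use Proposition \ref{key} to choose a lift $c$ of $a_k$ with $c\cup a_{k+1}=0$. Lemma \ref{column} gives a realisation of $(a_1,\ldots,a_k)$, and its exact sequence shows that $a_{k+1}$ lifts to the new module. This proves the claim. One more application of Lemma \ref{column} realises $(a_1,\ldots,a_n)$, so $\langle a_1,\ldots,a_n\rangle$ vanishes by Lemma \ref{dwyer}.
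\end{proof}
\begin{rem} The modules $M$ and $N$ above are successive extensions of copies of $\mathbb F$. So for a given $p$ the proof only needs that $H^2(G(K(\mathbf i)),\mathbb Z/p)=0$.
\end{rem}

\section{Demushkin groups, splitting varieties and Massey products}

\begin{rem}\label{blocks} The block sum of realisations of $(a_1,\ldots,a_{k-1})$ and $(a_{k+1},\ldots,a_n)$ is a realisation of $(a_1,\ldots,a_{k-1},0,a_{k+1},\ldots,a_n)$.
\end{rem}
\begin{prop}\label{local} Assume that $a\cup H^1(\mathbb F)=H^2(\mathbb F)$ for every non-zero $a\in H^1(\mathbb F)$. Then $G$ satisfies strong Massey vanishing with respect to $p$.
\end{prop}
This covers Demushkin groups, for which the result is Proposition 4.1 of \cite{MT2} and Theorem 3.5 of \cite{PS}. The proof of the latter also adds a column, entry by entry, and what follows is a shorter form of that idea.
\begin{proof} Let $a_i\cup a_{i+1}=0$ for all $i<n$. By Remark \ref{blocks} it suffices to realise such sequences, of any length, when no $a_i$ is zero. We repeat the induction in the proof of Theorem \ref{main}, adding the requirement that $\pi_*:H^2(M)\to H^2(\mathbb F)$ be injective. It holds for $M=\mathbb F$. For the induction step let $c$ be any lift of $a_k$ to $M$. Since $\pi_*(c\cup b)=a_k\cup b$ and $\pi_*$ is injective, the map $b\mapsto c\cup b$ kills $a_{k+1}$ and maps $H^1(\mathbb F)$ onto $H^2(M)$. By Lemma \ref{column} the class $a_{k+1}$ lifts to $M'$, and $\pi_*$ is injective on $H^2(M')$.
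\end{proof}
The next lemma is the usual twisting construction. Varieties of this kind were applied to Massey products in \cite{HW} and \cite{HaW}.
\begin{lemma}\label{variety} Let $K$ be a $\mathrm{PpC}$ field, let $U\to A$ be a surjection of finite groups, and let $\alpha:G(K)\to A$ be a homomorphism. If $\alpha|_{G(L)}$ lifts to a homomorphism into $U$ for every $p$-adic closure $L$ of $K$, then so does $\alpha$.
\end{lemma}
\begin{proof} Let $K^s$ be a separable closure of $K$. The group $U$ acts on the right on the affine space $\mathbb A^U$ by permuting the coordinates, and it acts freely on the affine open set $V$ where they are distinct. The quotient $Y$ of $V$ by $\mathrm{Ker}(U\to A)$ is smooth and absolutely irreducible, and $A$ acts freely on it. Let $X$ be the twist of $Y$ by $\alpha$, so that for $K\subseteq L\subseteq K^s$ we have
$$X(L)=\{y\in Y(K^s)\mid g(y)=y\cdot\alpha(g)\textrm{ for all }g\in G(L)\}.$$
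Let $L$ be a $p$-adic closure and let $\rho:G(L)\to U$ lift $\alpha|_{G(L)}$. By Galois descent the vectors $v\in(K^s)^U$ with $g(v)=v\cdot\rho(g)$ for all $g\in G(L)$ form an $L$-structure on $(K^s)^U$. As $L$ is infinite, one of them lies in $V$, and its image is in $X(L)$. Since $K$ is PpC, there is a point $y\in X(K)$. Choose $v\in V(K^s)$ above $y$. The rule $g(v)=v\cdot\psi(g)$ defines a homomorphism $\psi:G(K)\to U$ which lifts $\alpha$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{ppc}] Let $l$ be a prime number. For a $p$-adically closed field $L$ we have $G(L)\cong G(\mathbb Q_p)$ (see \S6 of \cite{HJ}). So by local duality (see \S II.5.2 of \cite{Se}) either $H^2(G(L),\mathbb Z/l)$ is zero, or it is one-dimensional and the cup product on $H^1(G(L),\mathbb Z/l)$ is non-degenerate. In both cases $L$ satisfies strong Massey vanishing with respect to $l$ by Proposition \ref{local}. The theorem follows from Lemma \ref{dwyer} and from Lemma \ref{variety}, applied to the superdiagonal map $U_{n+1}(l)\to(\mathbb Z/l)^n$.
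\end{proof}

\section{A pro-$2$ group with five generators}

\begin{defn} In this section $p=2$, and $G$ is the pro-$2$ group with generators $A,B,C,D,E$ and relations
\begin{gather*}
A^2=B^2=C^2=D^2=(BE)^2=(CE)^2=1,\\
[A,C]=[B,D]=[A,D]=[D,E]=[A,E(BC)^2]=1.
\end{gather*}
All relators are squares or commutators, so $H^1(\mathbb F)$ has a basis $a,b,c,d,e$ dual to the generators. Let $\Gamma$ be the following graph:
$$\xymatrix@R=6pt@C=16pt{
a\ar@{-}[dr] & & & d & e\ar@{-}[r] & b+c+e\\
 & b\ar@{-}[r] & c\ar@{-}[ur]\ar@{-}[dr] & & & \\
a+c\ar@{-}[ur] & & & b+d & b+e\ar@{-}[r] & c+e.}$$
We call a walk $(a_1,\ldots,a_n)$ in $\Gamma$ {\it crossing} if it meets both $\{a,a+c\}$ and $\{d,b+d\}$.
\end{defn}
\begin{lemma}\label{edges} If $\alpha,\beta\in H^1(\mathbb F)$ are non-zero and $\alpha\cup\beta=0$, then $\{\alpha,\beta\}$ is an edge of $\Gamma$.
\end{lemma}
\begin{proof} Let $\rho:G\to U_3(2)$ realise $(\alpha,\beta)$. The corner entry of $\rho(g^2)$ is $\alpha(g)\beta(g)$, and that of $\rho([g,h])$ is $\alpha(g)\beta(h)+\alpha(h)\beta(g)$. Form the product $\alpha\beta$ in the polynomial ring $\mathbb F[a,b,c,d,e]$. By the relations of $G$ it does not contain the monomials $a^2$, $b^2$, $c^2$, $d^2$, $ac$, $bd$, $ad$, $de$, $ae$, while $e^2$, $be$ and $ce$ have equal coefficients. Thus
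$$\alpha\beta=\lambda ab+\mu bc+\nu cd+\kappa e(b+c+e)\qquad(\lambda,\mu,\nu,\kappa\in\mathbb F).$$
If $\kappa=1$, then $\alpha=e+w$ and $\beta=e+w+b+c$ for a linear form $w$ in $a,b,c,d$. As $a^2$ and $d^2$ do not occur, $w$ is in the span of $b$ and $c$, and we get one of the two isolated edges. Now let $\kappa=0$. The polynomial $ab+c(\mu b+d)$ is irreducible, being linear in $a$ with coprime coefficients, so $\lambda\nu=0$. Hence $\alpha\beta$ is $b(\lambda a+\mu c)$ or $c(\mu b+\nu d)$, and unique factorisation gives one of the other five edges.
\end{proof}
\begin{lemma}\label{stars} Every walk in $\Gamma$ which is not crossing has a realisation.
\end{lemma}
The matrices in the proof are those used for $\mathbb Z/2$ in \S2 of \cite{PS}. The auxiliary group $P$ is a right angled Coxeter group; strong Massey vanishing for all such groups is part of Theorem C of \cite{BGH}.
\begin{proof} Let $P$ be the pro-$2$ group $\langle x,y,z\mid x^2=y^2=z^2=[y,z]=1\rangle$, with dual characters $\xi,\eta,\zeta$. Consider a sequence $(\chi_1,\ldots,\chi_n)$ whose terms are alternately equal to $\xi$ and in the span of $\eta,\zeta$. For $s=x,y,z$ let $N_s$ be the matrix with superdiagonal $(\chi_1(s),\ldots,\chi_n(s))$ and zeros elsewhere. The non-zero rows of $N_x$ have one parity, and those of $N_y$ and $N_z$ have the other. So $N_x^2$, $N_y^2$, $N_z^2$, $N_yN_z$ and $N_zN_y$ are zero, and $s\mapsto1+N_s$ defines a realisation of the sequence.

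Each row of the table below respects the relations of $G$, and so defines a homomorphism $G\to P$. The last three columns are the pull-backs of $\xi,\eta,\zeta$.
$$\begin{array}{ccccc|ccc}
A&B&C&D&E&\xi&\eta&\zeta\\ \hline
z&x&y&1&(yx)^2&b&c&a\\
1&y&x&z&1&c&b&d\\
1&x&x&1&xy&b+c+e&e&0\\
1&x&y&1&xy&b+e&c+e&0
\end{array}$$
A walk which is not crossing alternates between $b$ and $\{c,a,a+c\}$, or between $c$ and $\{b,d,b+d\}$, or between the ends of an isolated edge. Hence it is the pull-back of a sequence as above along one of these homomorphisms.
\end{proof}
\begin{lemma}\label{crossing} The Massey product of a crossing walk is not defined.
\end{lemma}
The two ends of the walk will impose incompatible conditions on the entries in the middle. For fourfold products this kind of obstruction is described in \cite{Is}.
\begin{proof} Suppose that it is defined. By Lemma \ref{dwyer} this property passes to subwalks, by taking diagonal blocks. It also passes to the reversed walk, by reflecting matrices in the antidiagonal and inverting them. So, taking a shortest crossing subwalk, we may assume that
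$$(a_1,\ldots,a_n)=(u,b,c,\ldots,b,c,v),\qquad u\in\{a,a+c\},\ v\in\{d,b+d\},\ n\geq4.$$
Let $J$ be the algebra of strictly upper triangular matrices of size $n+1$. As $n\geq4$, Lemma \ref{dwyer} gives a homomorphism $\rho:G\to(1+J)/(1+J^4)$ with this superdiagonal. If $h\in G$ is killed by every $a_i$, put $t_i(h)=\rho_{i,i+2}(h)$. When $\rho(g)$ commutes with such a $\rho(h)$, comparing the entries at $(i,i+3)$ shows that
\begin{equation}\label{commute}
a_i(g)\,t_{i+1}(h)=t_i(h)\,a_{i+2}(g)\qquad(1\leq i\leq n-2).
\end{equation}
Both $E$ and $E(BC)^2$ are killed by every $a_i$. In particular $\rho(E)$ is represented by an element of $1+J^2$, so $\rho(E)^2=1$. The first line of relations now implies that $\rho(E)$ commutes with $\rho(B)$ and $\rho(C)$.

For $i=1$, $g=A$ and $h=E(BC)^2$ equation (\ref{commute}) reads
$$0=t_2(E(BC)^2)=t_2(E)+b(BC)\,c(BC)=t_2(E)+1.$$
For $2\leq i\leq n-3$ we have $a_i=a_{i+2}\in\{b,c\}$, so taking $h=E$ and $g=B$ or $C$ we get $t_{i+1}(E)=t_i(E)$. Hence $t_{n-2}(E)=1$. But for $i=n-2$, $g=D$ and $h=E$ the equation reads $0=t_{n-2}(E)$, a contradiction.
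\end{proof}
\begin{proof}[Proof of Theorem \ref{counter}] We have $a\cup b=b\cup c=c\cup d=0$ by Lemma \ref{stars}, while $\langle a,b,c,d\rangle$ is not defined by Lemma \ref{crossing}. So strong Massey vanishing fails for $n=4$.

Now let $n\geq3$ and suppose that $\langle a_1,\ldots,a_n\rangle$ is defined. Diagonal blocks of the homomorphism into $\overline U_{n+1}(2)$ realise all proper subsequences of consecutive terms, and in particular $a_i\cup a_{i+1}=0$ for all $i<n$. If some $a_k$ is zero, the whole sequence has a realisation by Remark \ref{blocks}. Otherwise it is a walk in $\Gamma$ by Lemma \ref{edges}. This walk is not crossing by Lemma \ref{crossing}, so it has a realisation by Lemma \ref{stars}. In either case the product vanishes. Finally for an odd prime $l$ we have $H^1(G,\mathbb Z/l)=0$, so weak Massey vanishing with respect to $l$ is trivial.
\end{proof}

\end{document}
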